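\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand\Z{\mathbb Z}
\newcommand\Sg{\mathfrak S}
\newcommand\F{\mathscr F}
\newcommand\M{\mathscr M}
\newcommand\MR{\mathsf{MR}}
\newcommand\Rep{\mathrm{Rep}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\tr{\mathop{\mathrm{tr}}}
\newcommand\bc{\mathbf c}
\newcommand\bd{\mathbf d}
\newcommand\be{\mathbf e}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Coloured words and the Solomon homomorphism\\
for the wreath products $G\wr\Sg_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}
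\footnotetext{MSC: Primary 20C15, Secondary 05E10 16T30 20E22.}
\footnotetext{Keywords: wreath products, Mantaci-Reutenauer algebra,
Solomon homomorphism.}}

\begin{abstract}
Let $G$ be a finite abelian group. Baumann and Hohlweg proved that the
representation ring of $G\wr\Sg_n$ is the quotient of a
Mantaci-Reutenauer algebra by its Jacobson radical, and that the quotient
map respects bialgebra structures and trace forms. We give a short proof
of the whole of their theorem, over the integers. The two sides are
written as sums over the same coloured words and are compared one word at
a time. Only the elementary character theory of finite groups is needed.
\end{abstract}

\section*{Introduction}
In 1976, Solomon \cite{Sol} found a subring of the group ring of a finite
Coxeter group, now called the descent algebra, and a homomorphism from
this subring to the character ring whose kernel is the radical. For the
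symmetric group $\Sg_n$, this homomorphism is onto. The subring was
generalized to wreath products by Mantaci and Reutenauer \cite{MR}, and
the homomorphism by Baumann and Hohlweg \cite{BH}.

Let $G$ be a finite abelian group and let $\Gamma$ be its dual. The main
theorem of \cite{BH} (Theorem~16 of the arXiv version, whose numbering we
follow) provides a ring homomorphism $\theta_G$ from the
Mantaci-Reutenauer algebra $\MR_n\subseteq\Z[\Gamma\wr\Sg_n]$ onto the
representation ring $R(G\wr\Sg_n)$. It describes the kernel as a Jacobson
radical and as the kernel of a bilinear form. When all $n$ are taken
together, it says that $\theta_G$ is a morphism of bialgebras whose kernel
is the commutator ideal. Our purpose is to prove all of this directly from
the definitions.

The proof in \cite{BH} has two halves. On the side of $\MR_n$, it uses a
bialgebra theorem, a freeness theorem, and a splitting formula deduced
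from Solomon's theorem on double cosets. On the side of characters, it
uses Mackey's subgroup and tensor product theorems, Specht's
classification of the irreducible characters of $G\wr\Sg_n$ in the
language of symmetric functions, and an argument with algebraic integers
for the radical. The ring structure of $\MR_n$ has since been obtained in
other ways, by Novelli and Thibon \cite{NT} and by Hsiao \cite{Hsiao}.
Hsiao's proof, which adapts a semigroup argument of Bidigare \cite{Bid}
and Brown \cite{Brown}, is the simplest that we know, and later work
builds on it \cite{MS,BBS}. It does not deal with $\theta_G$, however, and
so leaves the second half untouched.

None of these results is used here. To a word $u$ whose letters are
coloured by $\Gamma$, we attach the element $s(u)$ of $\Gamma\wr\Sg_n$
that sorts $u$, and a function $f(u)$ on $G\wr\Sg_n$ supported on the
stabilizer of $u$. The sum of the $s(u)$ over all rearrangements of a word
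is a typical element of $\MR_n$, and the sum of the $f(u)$ is the
character that should be its image. Superposing two words then computes
the products on both sides at once, and cutting a word in two computes the
coproducts. The trace forms do the rest. They show that $\theta_G$ is well
defined, with no need for a basis of $\MR_n$. They also show that the
eigenvalues of $x\in\MR_n$ in the regular representation are the values of
the function $\theta_G(x)$, which gives both inclusions between the kernel
and the radical.

Several of the ideas involved are old. That two successive stable sorts
make one lexicographic sort is the principle of radix sorting. It lies
behind Gessel's bipartite $P$-partitions \cite{Gessel}, the composition of
riffle shuffles \cite{BD}, and the semigroups of
\cite{Bid,Brown,Hsiao}; indeed our words are a variant of Hsiao's ordered
coloured partitions, and his paper is the closest to our treatment of
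$s$. Multiplying permutation characters by means of a cartesian product is
classical, and so is, for $\Sg_n$, the argument with matrices of zeros and
ones that gives surjectivity (see Chapters~1 and~2 of \cite{JK}). The idea
of taking traces of powers comes from \cite{BH}, where it yields one of
the two inclusions. Our contribution is to carry $s$ and $f$ along
together, and to derive the whole theorem from this.

The paper is organized as follows. Section~\ref{se:Defs} contains the
definitions. In Section~\ref{se:Words}, we introduce $s$ and $f$ and
compute products, coproducts and traces. In Section~\ref{se:Solomon}, we
exhibit a basis of $R(G\wr\Sg_n)$ (Proposition~\ref{pr:Basis}) and prove
the theorem (Theorem~\ref{th:Main}). As a complement, we show that the
same words give a quick access to the symmetry property of $\theta_G$,
also due to Baumann and Hohlweg (Theorem~\ref{th:Symm}).

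The ground ring is $\Z$, and we write $[n]=\{1,\ldots,n\}$.

\section{The algebras $\MR$ and $\Rep(G)$}
\label{se:Defs}
In this section, we define the objects that occur in the theorem. The
conventions are those of \cite{BH}, with a lighter notation: we write $\F$
and $\MR$ for $\F(\Z\Gamma)$ and $\MR(\Z\Gamma)$, and we drop the
subscript `tot' from the linear and bilinear forms.

\subsection{Notations related to wreath products}
A sequence of length $n$ is regarded as a map on $[n]$, so that
$g\circ\sigma=(g_{\sigma(1)},\ldots,g_{\sigma(n)})$ for $\sigma\in\Sg_n$.
Let $K$ be $G$ or $\Gamma$. The group $K\wr\Sg_n$ consists of the products
$g\cdot\sigma$ with $g\in K^n$ and $\sigma\in\Sg_n$, subject to the rule
$$\sigma\cdot g=(g\circ\sigma^{-1})\cdot\sigma.$$

A composition $\bc=(c_1,\ldots,c_k)$ of $n$, in which we allow zero parts,
cuts $[n]$ into consecutive intervals of lengths $c_1,\ldots,c_k$. Let
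$\Sg_\bc$ be the group of permutations that preserve each interval, and
let $X_\bc$ be the set of permutations that are increasing on each
interval. We identify $K\wr\Sg_\bc=K^n\rtimes\Sg_\bc$ with
$\prod_i(K\wr\Sg_{c_i})$ and write its elements
$\alpha_1\times\cdots\times\alpha_k$. The set $X_\bc$ represents the left
cosets of $\Sg_\bc$ in $\Sg_n$, hence those of $K\wr\Sg_\bc$ in
$K\wr\Sg_n$.

\subsection{The Mantaci-Reutenauer algebra}
Put $\F_n=\Z[\Gamma\wr\Sg_n]$ and $\F=\bigoplus_{n\geq0}\F_n$. The product
of the group rings, taken to be zero between different degrees, is called
the internal product and is written $xy$. Let $\tau:\F\to\Z$ be the linear
form that gives, in each degree, the coefficient of the unit element. The
pairing $\varpi(x,y)=\tau(xy)$ is symmetric and perfect in each degree.

The external product of elements $\alpha_i\in\Gamma\wr\Sg_{c_i}$ is
\begin{equation}
\alpha_1*\cdots*\alpha_k=\sum_{\rho\in X_\bc}
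\rho\,(\alpha_1\times\cdots\times\alpha_k).
\label{eq:Ext}
\end{equation}
For $k=2$ this is the definition. It then holds for any $k$ and any
bracketing, because an element of $X_\bc$ amounts to a splitting of $[n]$
into subsets of sizes $c_1,\ldots,c_k$, and such a splitting can be made
in stages. The coproduct is given by
$$\Delta\bigl((\gamma_1,\ldots,\gamma_n)\cdot\sigma\bigr)=\sum_{m=0}^n
\bigl[(\gamma_1,\ldots,\gamma_m)\cdot\sigma'_m\bigr]\otimes
\bigl[(\gamma_{m+1},\ldots,\gamma_n)\cdot\sigma''_m\bigr].$$
Here $\sigma'_m$ is obtained from the list $\sigma(1),\ldots,\sigma(n)$ by
keeping the entries $\leq m$, and $\sigma''_m$ by keeping the other
entries and subtracting $m$ from them.

For $\gamma\in\Gamma$, let $y_{n,\gamma}$ be the element
$(\gamma,\ldots,\gamma)$ of $\Gamma^n\subseteq\Gamma\wr\Sg_n$; thus
$y_{0,\gamma}=1$. The Mantaci-Reutenauer algebra
$\MR=\bigoplus_{n\geq0}\MR_n$ is the subalgebra of $(\F,*)$ generated by
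these elements.

\subsection{The representation rings}
The ring $R(G\wr\Sg_n)$ consists of the virtual characters of $G\wr\Sg_n$,
multiplied pointwise. Its rank over $\Z$ is the number of conjugacy
classes. Let $\varphi(\chi)\in\Z$ be the mean value of $\chi$ on the
group, and put $\beta(\chi,\psi)=\varphi(\chi\psi)$. The form $\beta$ is
non-degenerate by the orthogonality relations.

We extend $\varphi$ and $\beta$ to
$\Rep(G)=\bigoplus_{n\geq0}R(G\wr\Sg_n)$, different degrees being
orthogonal. The product $\chi*\chi'$ of characters of $G\wr\Sg_n$ and
$G\wr\Sg_{n'}$ is induced from the character $\chi\otimes\chi'$ of
$G\wr\Sg_{(n,n')}$. It is associative because induction is transitive, and
commutative because the two factors can be exchanged by a conjugation. The
coproduct $\Delta(\chi)$ is the sum of the restrictions of $\chi$ to the
subgroups $G\wr\Sg_{(m,n-m)}$, for $0\leq m\leq n$. In $\Rep(G)$ as in
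$\F$, the unit and the counit are the inclusion of and the projection onto
the component $\Z$ of degree~$0$.

Lastly, we shall need the linear characters
$$\eta_n(\gamma):g\cdot\pi\mapsto\gamma(g_1\cdots g_n)
\qquad\text{and}\qquad\sgn:g\cdot\pi\mapsto\sgn(\pi).$$

\section{Coloured words}
\label{se:Words}
In this section, we express the products of the $y_{n,\gamma}$ and the
products of the $\eta_n(\gamma)$ as sums over words. Each formula is then
proved for both families at the same time.

\subsection{The maps $s$ and $f$}
A coloured alphabet is a finite totally ordered set $A$ in which each
letter $a$ carries a colour $\gamma_a\in\Gamma$; several letters may have
the same colour. A content of size $n$ on $A$ is a family
$\bc=(c_a)_{a\in A}$ of non-negative integers with sum $n$. If the letters
are $a_1<\cdots<a_k$, we view $\bc$ as the composition
$(c_{a_1},\ldots,c_{a_k})$ and put
$$y_\bc=y_{c_{a_1},\gamma_{a_1}}*\cdots*y_{c_{a_k},\gamma_{a_k}},\qquad
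\eta_\bc=\eta_{c_{a_1}}(\gamma_{a_1})*\cdots*\eta_{c_{a_k}}(\gamma_{a_k}).$$
As $A$ and $\bc$ vary, the elements $y_\bc$ span $\MR_n$. We denote by
$U_\bc\subseteq A^n$ the set of words in which each letter $a$ occurs
$c_a$ times.

Let $u\in A^n$ and put $\gamma(u)=(\gamma_{u_1},\ldots,\gamma_{u_n})$. Let
$\sigma_u$ be the permutation such that $\sigma_u(1),\ldots,\sigma_u(n)$
is the list of the positions $i\in[n]$ in increasing lexicographic order
of the pairs $(u_i,i)$. For instance, if $a<b$ and $u=baba$, then
$\sigma_u=2413$. We define an element $s(u)$ of $\Gamma\wr\Sg_n$ and a
function $f(u)$ on $G\wr\Sg_n$ by
$$s(u)=\gamma(u)\cdot\sigma_u,\qquad
f(u)(g\cdot\pi)=\begin{cases}\prod_{i=1}^n\gamma_{u_i}(g_i)&
\text{if $u\circ\pi=u$,}\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}
\label{le:Words}
Let $\bc$ be a content.
\begin{enumerate}
\item\label{it:Sums}We have $y_\bc=\sum_{u\in U_\bc}s(u)$ and
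$\eta_\bc=\sum_{u\in U_\bc}f(u)$.
\item\label{it:Forms}The numbers $\tau(y_\bc)$ and $\varphi(\eta_\bc)$ are
both $1$ if every letter $a$ with $c_a>0$ has trivial colour, and are both
$0$ otherwise. The number $\varphi(\sgn\,\eta_\bc)$ is $1$ if every letter
$a$ with $c_a>0$ has trivial colour and satisfies $c_a=1$, and is $0$
otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u^0$ be the non-decreasing word in $U_\bc$. For $u\in U_\bc$, the
permutation $\sigma_u$ is the only $\rho\in X_\bc$ such that
$u\circ\rho=u^0$. Thus $\rho\mapsto u=u^0\circ\rho^{-1}$ is a bijection
from $X_\bc$ onto $U_\bc$, and under this bijection
$$s(u)=\rho\cdot\gamma(u^0)\qquad\text{and}\qquad
f(u)(w)=f(u^0)(\rho^{-1}w\rho)\quad\text{for all $w\in G\wr\Sg_n$.}$$
The first equality, summed over $\rho$, gives $y_\bc$ by \eqref{eq:Ext}.
Now $\eta_\bc$ is induced from a linear character $\psi$ of
$G\wr\Sg_\bc$, and $f(u^0)$ is $\psi$ extended by zero. The second
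equality, summed over $\rho$, therefore gives $\eta_\bc$ by the formula
for an induced character.

(ii) We can have $s(u)=1$ only for $u=u^0$, and $s(u^0)=\gamma(u^0)$. This
gives $\tau(y_\bc)$. By Frobenius reciprocity, $\varphi(\eta_\bc)$ is $1$
or $0$ according as $\psi$ is trivial or not, and
$\varphi(\sgn\,\eta_\bc)$ is $1$ or $0$ according as $\psi=\sgn$ on
$G\wr\Sg_\bc$ or not. It remains to note that $\psi$ equals $\gamma(u^0)$
on $G^n$ and is trivial on $\Sg_\bc$.
\end{proof}

\subsection{Superposing two words}
Let $A$ and $B$ be coloured alphabets. We give the letter
$(a,b)\in A\times B$ the colour $\gamma_a\gamma_b$, and we order
$A\times B$ by comparing first the components in $B$, then those in $A$.
For contents $\bc$ on $A$ and $\bd$ on $B$, let $\M_{\bc,\bd}$ be the set
of contents $\be$ on $A\times B$ such that $\sum_be_{(a,b)}=c_a$ for all
$a$ and $\sum_ae_{(a,b)}=d_b$ for all $b$.

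\begin{proposition}
\label{pr:Prod}
For any contents $\bc$ and $\bd$ of the same size $n$, we have
$$y_\bc\,y_\bd=\sum_{\be\in\M_{\bc,\bd}}y_\be\qquad\text{and}\qquad
\eta_\bc\,\eta_\bd=\sum_{\be\in\M_{\bc,\bd}}\eta_\be.$$
\end{proposition}
\begin{proof}
We regard a pair $(u,v)\in A^n\times B^n$ as a word on $A\times B$. Then
$U_\bc\times U_\bd$ is the disjoint union of the sets $U_\be$ with
$\be\in\M_{\bc,\bd}$. For fixed $u$, the map $v\mapsto v\circ\sigma_u$
permutes $U_\bd$. By Lemma~\ref{le:Words}, it is thus enough to show that
$$s(u,v)=s(u)\,s(v\circ\sigma_u)\qquad\text{and}\qquad
f(u,v)=f(u)\,f(v).$$

The second equality holds because a permutation fixes $(u,v)$ if and only
if it fixes $u$ and $v$. For the first, put $\sigma=\sigma_u$ and
$\rho=\sigma_{v\circ\sigma}$. The permutation $\rho$ lists the indices $j$
in increasing order of $(v_{\sigma(j)},j)$, and the map
$j\mapsto(u_{\sigma(j)},\sigma(j))$ is increasing. Hence $\sigma\rho$
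lists the positions $i=\sigma(j)$ in increasing order of $(v_i,u_i,i)$,
that is, $\sigma\rho=\sigma_{(u,v)}$. It follows that
\[s(u)\,s(v\circ\sigma)=\gamma(u)\cdot\sigma\cdot(\gamma(v)\circ\sigma)
\cdot\rho=\gamma(u)\gamma(v)\cdot\sigma\rho=s(u,v).\qedhere\]
\end{proof}

\subsection{Cutting a word}
The coproducts are handled in the same way.

\begin{proposition}
\label{pr:Coprod}
For any content $\bc$ on $A$, we have
$$\Delta(y_\bc)=\sum_{\bc'+\bc''=\bc}y_{\bc'}\otimes y_{\bc''}
\qquad\text{and}\qquad
\Delta(\eta_\bc)=\sum_{\bc'+\bc''=\bc}\eta_{\bc'}\otimes\eta_{\bc''},$$
where $\bc'$ and $\bc''$ run over the contents on $A$.
\end{proposition}
\begin{proof}
Fix $m$, and write $u\in U_\bc$ as a concatenation $u'u''$ with $u'$ of
length $m$. Discarding entries from a sorted list leaves it sorted, so the
term of index $m$ in $\Delta(s(u))$ is $s(u')\otimes s(u'')$. The
restriction of $f(u)$ to $G\wr\Sg_{(m,n-m)}$ is $f(u')\otimes f(u'')$ by
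definition. As $u$ and $m$ vary, $(u',u'')$ runs once over the union of
the sets $U_{\bc'}\times U_{\bc''}$ with $\bc'+\bc''=\bc$. We conclude by
Lemma~\ref{le:Words}.
\end{proof}

\section{The Solomon homomorphism}
\label{se:Solomon}
We first deduce from Section~\ref{se:Words} that the characters $\eta_\bc$
span $\Rep(G)$. We then construct $\theta_G$ and establish its properties.

\subsection{A basis of the representation ring}
Let $P_n$ be the set of families $\lambda=(\lambda_\gamma)_{\gamma\in\Gamma}$
of partitions whose sizes add up to $n$. We fix a total order on
$A=\Gamma\times[n]$ and give the letter $(\gamma,i)$ the colour $\gamma$.
Each $\lambda\in P_n$ is then a content on $A$, namely
$(\gamma,i)\mapsto\lambda_{\gamma,i}$. The next statement is usually
derived from Specht's theory; here it is proved directly.

\begin{proposition}
\label{pr:Basis}
The characters $\eta_\lambda$, for $\lambda\in P_n$, form a $\Z$-basis of
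$R(G\wr\Sg_n)$.
\end{proposition}
\begin{proof}
Let $B$ be a second copy of $\Gamma\times[n]$, in which $(\gamma,j)$ has
colour $\gamma^{-1}$. The letters of $A\times B$ with trivial colour can
be identified with the triples $(\gamma,i,j)\in\Gamma\times[n]\times[n]$.
We say that such a triple lies in row $(\gamma,i)$ and in column
$(\gamma,j)$. For $\mu\in P_n$, let
$Y_\mu=\{(\gamma,i,j)\mid j\leq\mu_{\gamma,i}\}$ be the Young diagram of
$\mu$, and let $\mu'$ be the content on $B$ formed by the sizes of the
columns of $Y_\mu$. By Proposition~\ref{pr:Prod} and
Lemma~\ref{le:Words}~\ref{it:Forms}, the integer
$$m_{\lambda\mu}=\varphi(\sgn\,\eta_\lambda\,\eta_{\mu'})$$
counts the sets $D$ of triples with row sizes $\lambda$ and column sizes
$\mu'$.

For such a set $D$, the sum of the coordinates $i$ of its elements is
$h(\lambda)=\sum_{\gamma,i}i\,\lambda_{\gamma,i}$. Among all sets with
column sizes $\mu'$, this sum is smallest for $Y_\mu$ and for no other
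set. Hence $m_{\mu\mu}=1$, and $m_{\lambda\mu}=0$ unless $\lambda=\mu$ or
$h(\lambda)>h(\mu)$. The matrix $(m_{\lambda\mu})$ is thus unitriangular
when $P_n$ is listed by increasing $h$, and the linear map
$$R(G\wr\Sg_n)\to\Z^{P_n},\qquad
\chi\mapsto\bigl(\varphi(\sgn\,\chi\,\eta_{\mu'})\bigr)_{\mu\in P_n}$$
sends the family $(\eta_\lambda)$ to a basis.

To see that this map is bijective, it now suffices to check that
$G\wr\Sg_n$ has at most $|P_n|$ conjugacy classes. Conjugating
$g\cdot\pi$ by $t\in G^n$ multiplies $g_i$ by
$t_i^{}t_{\pi^{-1}(i)}^{-1}$, and these factors can be prescribed
arbitrarily as long as their product along each cycle of $\pi$ is $1$.
Conjugating by $\Sg_n$ renames the positions. The class of $g\cdot\pi$ is
therefore determined by the multiset of the pairs
$\bigl(|z|,\prod_{i\in z}g_i\bigr)$, where $z$ runs over the cycles of
$\pi$. There are $|P_n|$ such multisets, since $|G|=|\Gamma|$.
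\end{proof}

\subsection{Construction and main properties}
We come to the theorem of Baumann and Hohlweg. Its first sentence gathers
the facts that are established in \cite{BH} before the theorem is stated.

\begin{theorem}
\label{th:Main}
Each $\MR_n$ is a subring of $\Z[\Gamma\wr\Sg_n]$, the operations $*$ and
$\Delta$ make $\MR$ and $\Rep(G)$ into graded bialgebras, and there is a
unique morphism of algebras $\theta_G:(\MR,*)\to(\Rep(G),*)$ such that
$\theta_G(y_{n,\gamma})=\eta_n(\gamma)$ for all $n$ and $\gamma$. It has
the following properties.
\begin{enumerate}
\item It is a surjective morphism of graded bialgebras. Its kernel is the
ideal $I$ of $(\MR,*)$ generated by the commutators
$y_{m,\gamma}*y_{n,\delta}-y_{n,\delta}*y_{m,\gamma}$, where $m,n\geq1$
and $\gamma,\delta\in\Gamma$.
\item In each degree $n$, it is a surjective ring homomorphism
$\MR_n\to R(G\wr\Sg_n)$ whose kernel is the Jacobson radical of $\MR_n$.
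\item For all $x,y\in\MR$, we have $\tau(x)=\varphi(\theta_G(x))$ and
$\varpi(x,y)=\beta(\theta_G(x),\theta_G(y))$. The kernel of $\theta_G$ is
$\MR\cap\MR^\circ$, where $\MR^\circ=\{x\in\F\mid\varpi(x,\MR)=0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The elements $y_\bc$ span $\MR$, and the elements $\eta_\bc$ span
$\Rep(G)$ by Proposition~\ref{pr:Basis}. Proposition~\ref{pr:Prod} shows
that $\MR_n$, which contains the unit $y_{n,1}$, is a subring. For
contents $\bc$ on $A$ and $\bd$ on $B$, let $\bc\sqcup\bd$ be the content
on the disjoint union $A\sqcup B$, in which $A$ precedes $B$. Then
\begin{equation}
y_\bc*y_\bd=y_{\bc\sqcup\bd}\qquad\text{and}\qquad
\eta_\bc*\eta_\bd=\eta_{\bc\sqcup\bd}.
\label{eq:Concat}
\end{equation}
To write $\bc\sqcup\bd$ as a sum of two contents is to do so for $\bc$ and
for $\bd$. So the formulas of Proposition~\ref{pr:Coprod}, which are
visibly coassociative and counital, are also multiplicative, and we have
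two graded bialgebras.

By Proposition~\ref{pr:Prod} and Lemma~\ref{le:Words}~\ref{it:Forms}, all
contents $\bc$ and $\bd$ satisfy
\begin{equation}
\tau(y_\bc)=\varphi(\eta_\bc)\qquad\text{and}\qquad
\varpi(y_\bc,y_\bd)=\beta(\eta_\bc,\eta_\bd).
\label{eq:Isom}
\end{equation}
If a linear combination of the $y_\bc$ vanishes, the same combination of
the $\eta_\bc$ is thus orthogonal to every $\eta_\bd$, and so vanishes
too. We can therefore define a surjective linear map $\theta_G$ by
$\theta_G(y_\bc)=\eta_\bc$. It respects $*$ by \eqref{eq:Concat}, and it
is unique because the $y_{n,\gamma}$ generate $\MR$.

\smallskip
(i) The map $\theta_G$ respects $\Delta$ by Proposition~\ref{pr:Coprod},
and it is the identity in degree $0$. It vanishes on $I$ since $\Rep(G)$
is commutative. The commutative algebra $\MR/I$ is spanned by the classes
of the $y_\lambda$ with $\lambda\in\bigcup_nP_n$, and their images
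$\eta_\lambda$ are linearly independent by Proposition~\ref{pr:Basis}.
Hence $\ker\theta_G=I$.

\smallskip
(ii) The map $\theta_G$ respects the internal product by
Proposition~\ref{pr:Prod}, and it sends $y_{n,1}$ to the trivial
character. Let $x\in\MR_n$, put $\chi=\theta_G(x)$, and let $L_x$ be the
integer matrix of left multiplication by $x$ on $\Z[\Gamma\wr\Sg_n]$. With
$N=|\Gamma\wr\Sg_n|=|G\wr\Sg_n|$, the regular character of
$\Gamma\wr\Sg_n$ is $N\tau$. By \eqref{eq:Isom}, for every $k\geq1$,
$$\tr(L_x^k)=N\tau(x^k)=N\varphi(\chi^k)=\sum_{w\in G\wr\Sg_n}\chi(w)^k.$$
A family of $N$ complex numbers is determined up to order by its power
sums, so the eigenvalues of $L_x$ are the numbers $\chi(w)$. In other
words,
\begin{equation}
\det(1-tL_x)=\prod_{w\in G\wr\Sg_n}\bigl(1-t\chi(w)\bigr).
\label{eq:Det}
\end{equation}
If $\chi=0$, then $L_x$ is nilpotent, and so is $x$. The kernel is thus a
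nil ideal and lies in the radical. Conversely, if $x$ is in the radical,
then $1-tx$ is invertible in $\MR_n$ for every $t\in\Z$. The polynomial
\eqref{eq:Det} then takes only the values $\pm1$ on $\Z$, so it is
constant, and $\chi=0$.

\smallskip
(iii) The two equalities follow from \eqref{eq:Isom} by linearity. Since
$\theta_G$ is surjective and $\beta$ is non-degenerate, the second shows
that $\theta_G(x)=0$ if and only if $\varpi(x,\MR)=0$.
\end{proof}

Any isomorphism between $\Gamma$ and $G$ now presents $R(G\wr\Sg_n)$ as a
quotient of a subring of $\Z[G\wr\Sg_n]$.

\begin{remark}
For $n=1$, Equation~\eqref{eq:Det} is Dedekind's factorization of the
group determinant of an abelian group. When $G$ is trivial, it describes
the spectrum of an element of the descent algebra of $\Sg_n$, which can
also be extracted from \cite{GaR} or \cite{BHR}.
\end{remark}

\subsection{The symmetry property}
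This last section plays no part in the proof of Theorem~\ref{th:Main}. We
view $G$ as the dual of $\Gamma$, so that there is a second algebra
$\MR(\Z G)$ and a second homomorphism $\theta_\Gamma$, and we extend
characters linearly to group rings. The following result is Theorem~19 of
\cite{BH}. It is deduced there from a theorem on Coxeter groups due to
Blessenohl, Hohlweg and Schocker \cite{BHS}.

\begin{theorem}
\label{th:Symm}
For $x\in\MR_n(\Z G)$ and $y\in\MR_n(\Z\Gamma)$, we have
$\theta_G(y)(x)=\theta_\Gamma(x)(y)$.
\end{theorem}

The case where $G$ is trivial is due to J\"ollenbeck and Reutenauer
\cite{JR}, and is known to be closely tied to the work of Gessel and
Reutenauer \cite{GeR}. We use the bijection of Section~3 of \cite{GeR}. A
necklace is a non-empty word taken up to rotation; it is primitive if the
word is not a proper power. The result says that, on any finite totally
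ordered alphabet, \emph{reading the letters of a word $v$ along the cycles
of $\sigma_v^{-1}$ defines a bijection from the set of words onto the set
of finite multisets of primitive necklaces.}

\begin{proof}
We may assume that $y=y_\bc$ and $x=y_\bd$, where $\bc$ is a content on an
alphabet $A$ with colours $\gamma_a\in\Gamma$ and $\bd$ is a content on an
alphabet $B$ with colours $g_b\in G$. Take commuting indeterminates
$z_{ab}$ and form the series
$$Z=\sum_{m\geq0}\ \sum_{\substack{(u,v)\in A^m\times B^m\\
u\circ\sigma_v=u}}\ \prod_{i=1}^mz_{u_iv_i}.$$
By Lemma~\ref{le:Words}, $\theta_G(y)(x)$ is the sum of the values
$f(u)(s(v))$ for $(u,v)\in U_\bc\times U_\bd$. It is thus obtained from
$Z$ by keeping the monomials whose exponents form an element of
$\M_{\bc,\bd}$ and substituting $\gamma_a(g_b)$ for $z_{ab}$. The number
$\theta_\Gamma(x)(y)$ is obtained in the same way from the series $Z'$
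defined by the condition $v\circ\sigma_u=v$. We show that $Z=Z'$.

Below, $p$ and $q$ run over the primitive necklaces on $A$ and on $B$, and
their letters are counted with multiplicity. To choose $u$ such that
$u\circ\sigma_v=u$ is to choose one letter of $A$ for each cycle of
$\sigma_v$. The bijection on $B$ gives the first equality in
$$Z=\prod_q\Bigl(1-\sum_{a\in A}\ \prod_{b\in q}z_{ab}\Bigr)^{-1}
=\prod_q\prod_p\Bigl(1-\prod_{a\in p}\ \prod_{b\in q}z_{ab}\Bigr)^{-1}.$$
The second comes from the identity
$(1-\sum_at_a)^{-1}=\prod_p(1-\prod_{a\in p}t_a)^{-1}$, which expresses
the bijection on $A$. The alphabets $A$ and $B$ play the same role in the
last product, so it is also equal to $Z'$.
\end{proof}

\end{document}
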